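\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}

\title{Polyak type equations for Gauss diagram invariants\\ of real knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We give an explicit linear map whose kernel is the space of all Gauss diagram formulas for real (non-virtual) knots, in $\SS^3$ or in the solid torus. This proves a corrected form of a conjecture of M.~Polyak, whose virtual analogue is due to A.~Mortier. The main step is to determine all linear identities between the subdiagram counts of real knot diagrams: they follow from the vanishing of intersection numbers in the sphere, with no increase of degree.
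\end{abstract}

\tableofcontents

\section{Introduction}

A Gauss diagram formula computes a knot invariant by counting subdiagrams with weights \cite{PV,Fiedler}. Every Vassiliev invariant of long knots has such a formula \cite{GPV}, and one would like to know which systems of weights are allowed. In 2011 M.~Polyak conjectured that, for knots in $\SS^3$, they are the solutions of an equation $d(\cdot)=0$, where $d$ takes its values in a space of degenerate diagrams modulo ``triangle relations'' (see \cite[Section 2.6]{M}).

A.~Mortier proved a version of this for virtual knots in the annulus \cite[Theorem 3.6]{M}: an arrow polynomial that is invariant under Reidemeister I and II moves is a virtual invariant if and only if it lies in the kernel of $d$. He later gave invariance criteria for virtual knots on any surface \cite{Mgroup}. He also observed that the conjecture, as he understood it, fails for real knots, because of Polyak--Viro's formula for $v_3$ \cite[Remark 2.7]{M}.

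The difficulty with real knots is that the variation of a formula under a Reidemeister move can vanish on all real diagrams without being formally zero. One source of such identities is that two closed curves in the sphere have intersection number $0$. This fact is a classical tool for checking individual formulas (see \cite{PV,Ostlund}), and the vanishing of all intersection numbers characterizes real diagrams \cite{Carter,CE}. That characterization does not tell which linear identities hold between subdiagram counts, and we know of no earlier description of them.

Here we give this description, and deduce a version of Mortier's theorem with two new features.
\begin{itemize}
\item It concerns real knots: closed knots in $\SS^3$, long knots, and knots in the solid torus. The only change needed in Polyak's equations is to read them modulo \textit{intersection relations}, keeping the terms of lower degree. We show that no homogeneous system of equations can work in $\SS^3$.
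\item It applies to arbitrary combinations of signed Gauss diagrams, with no assumption on Reidemeister I and II moves.
\end{itemize}
All coefficients are rational, and the proof uses this. In the annulus, our equations are written on diagrams cut along a section, rather than on the homological markings alone.

\section{Diagrams on graphs}

\subsection{Diagram spaces}

A \textit{graph} $\Gamma$ is finite and connected. It has at least one vertex, oriented edges, and a cyclic order on the half-edges at each vertex. A \textit{flat diagram} of degree $n$ on $\Gamma$ is a set of $n$ oriented chords with distinct endpoints in the interiors of the edges, up to isotopy of the edges. The reverse of a chord $c$ is denoted by $\bar c$.

A \textit{drawing} of $\Gamma$ is a generic immersion $\Gamma\to\SS^2$ that respects the cyclic orders. Each double point gives a chord $s\to t$, oriented so that the tangent vectors at $s$ and $t$ form a positive basis. The flat diagrams obtained in this way are called \textit{real}.

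A \textit{Gauss diagram} on $\Gamma$ is a flat diagram with a writhe $\pm1$ on each chord. It is real if its flat diagram is. The usual arrows, which tell over from under, are recovered by reversing all the chords of one of the two writhes.

Let $\cF_n(\Gamma)$ be the $\QQ$-vector space with basis the flat diagrams of degree $n$. Diagrams on a graph have no symmetries, and we take them to be orthonormal for $\langle\,,\rangle$. Let $I(D)$ be the sum of all subdiagrams of $D$. Since $I$ is invertible, we can identify a combination $f$ of diagrams with the function
$$f(D)=\langle f,I(D)\rangle .$$
We call $f$ a \textit{polynomial}. It is an \textit{identity} if $f(D)=0$ for every real $D$. These definitions, and those of the next two subsections, apply both to flat and to Gauss diagrams.

\subsection{Marked chords}

For a diagram $U$ on $\Gamma$, let $\Gamma_U$ be the graph obtained by gluing the two ends of each chord into a $4$-valent vertex, with the cyclic order of the corresponding crossing. A diagram on $\Gamma_U$ is the same as a diagram $D$ on $\Gamma$ with a \textit{marked} copy of $U$, and it is real if and only if $D$ is. Marked chords do not count in the degree.

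For a polynomial $g$ on $\Gamma_U$, let $[U]g$ be the polynomial on $\Gamma$ obtained by adding the chords of $U$ to each term of $g$. As a function,
$$([U]g)(D)=\sum_{\text{copies of $U$ in $D$}} g(D\setminus U).$$
The adjoint map is denoted by $x\mapsto x_U$. It marks a copy of $U$ in all possible ways. When $U$ has a single chord $c$ we write $\Gamma_c$, $[c]$ and $x_c$.

\subsection{Intersection relations}

Let $z,z'\in H_1(\Gamma;\QQ)$, and let $z(s)$ be the coefficient in $z$ of the edge containing the point $s$. For a chord $q=(s\to t)$, put $(z\wedge z')(q)=z(s)z'(t)-z(t)z'(s)$. Let $z\cdot z'$ be the intersection number in the ribbon surface of $\Gamma$. The polynomial of degree $\leq1$
$$\omega_{z,z'}(D)=z\cdot z'+\sum_{q\in D}(z\wedge z')(q)$$
is an identity, since on a drawing it computes the intersection number of two cycles in $\SS^2$.

\begin{definition}
The \textit{intersection relations} on $\Gamma$ are the identities
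$$[U]\,\omega_{z,z'},\qquad z,z'\in H_1(\Gamma_U;\QQ).$$
They span a space $\cJ(\Gamma)$. Those with $\deg U\leq n-1$ span $\cJ_n(\Gamma)$, which is $0$ for $n\leq 0$.
\end{definition}

For example, on a long knot, let $U$ have one arrow and let $z,z'$ be its two loops. Summing over $U$, with the writhe as a weight, gives twice the difference between the two Polyak--Viro formulas for the Casson invariant, up to sign.

\subsection{Sites of Reidemeister moves}

We treat three kinds of knots, each with its \textit{skeletons}.
\begin{itemize}
\item For closed knots in $\SS^3$, the skeleton is a circle.
\item For long knots, it is a circle with one vertex, the point at infinity.
\item For knot diagrams of homology class $K$ in $\RR\times\SS^1$, there is one skeleton $\Gamma_T$ for each \textit{cut} $T$.
\end{itemize}
A cut is a nonempty finite set of points of the circle, with signs adding up to $K$ and with a total order. It records the intersections of a knot diagram with a section $\RR\times\{*\}$, as in the $T$-diagrams of \cite{Mtorus}, together with their order along the section. Collapsing the section and the two ends of the annulus to a point turns the annulus into a sphere, and the circle into a graph $\Gamma_T$ with one vertex. Drawings of $\Gamma_T$ thus correspond to curves in the annulus with cut $T$. A Gauss diagram on $\Gamma_T$ determines a decorated Gauss diagram in the sense of \cite{Fiedler,M}: the class of a loop is the sum of the signs that it meets.

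An oriented Reidemeister move is a pair of tangles $\tau^+,\tau^-$ in a disc, with $1$, $2$ or $3$ strands. A \textit{site} $\sigma$ consists of such a move, a skeleton, and one point of the skeleton for each strand. These points are distinct, are not vertices, and are taken up to isotopy. Glue them into a vertex, with the cyclic order given by the boundary of the disc, to get a graph $\Gamma_\sigma$. The Gauss diagrams $E$ on $\Gamma_\sigma$ are our degenerate diagrams. We write $\tau\cdot E$ for the result of inserting the chords of $\tau$ at the new vertex, so that
\begin{equation}\label{eq:product}
I(\tau\cdot E)=I(\tau)\cdot I(E).
\end{equation}

\section{Main results}

\subsection{The identities of real diagrams}

\begin{theorem}\label{thm:identities}
For every graph $\Gamma$ and every $n$, the space of identities of degree $\leq n$ on $\Gamma$ is $\cJ_n(\Gamma)$. This holds both for flat diagrams and for Gauss diagrams.
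\end{theorem}

\subsection{Equations for real Gauss diagram formulas}

Let $G$ be a combination of closed, long or decorated Gauss diagrams of degree $\leq n$. In the annulus it may have infinitely many terms. For diagrams with symmetries, either of the two usual normalizations of $\langle\,,\rangle$ may be used. For each site $\sigma$, put
$$d_\sigma(G)=\sum_E\big\langle G,\ (I(\tau^+)-I(\tau^-))\cdot E\big\rangle\,E,$$
where $E$ runs over the Gauss diagrams on $\Gamma_\sigma$. This sum is finite. Let $d(G)=(d_\sigma(G))_\sigma$.

\begin{theorem}[Main Theorem]\label{thm:main}
For each of the three kinds of knots, the following are equivalent:
\begin{enumerate}
\item $\langle G,I(\cdot)\rangle$ is an invariant of real knots.
\item $d(G)=0$ modulo the intersection relations, that is, $d_\sigma(G)\in\cJ(\Gamma_\sigma)$ for every $\sigma$.
\item $d_\sigma(G)\in\cJ_{n-1}(\Gamma_\sigma)$ for the sites of types I and II, and $d_\sigma(G)\in\cJ_{n-2}(\Gamma_\sigma)$ for the sites of type III.
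\end{enumerate}
\end{theorem}

\begin{remark}
The coefficients of $d(G)$ are the products of $G$ with the relations of the Polyak algebra \cite{GPV,M}. So the equation $d(G)=0$, without intersection relations, expresses virtual invariance. If $G$ comes from a homogeneous arrow polynomial $A$ of degree $n$ and $\sigma$ has type III, the coefficients of degree $n-2$ are, up to sign, the products of $A$ with the $6$-term relations. By the proof of \cite[Theorem 3.6]{M}, these are the coordinates of Mortier's $d(A)$ modulo the triangle relations.
\end{remark}

\begin{corollary}\label{cor:vassiliev}
For long knots, the space of rational Vassiliev invariants of order $\leq n$ is the quotient of the space of solutions of degree $\leq n$ of these equations by $\cJ_n$.
\end{corollary}

\subsection{Finiteness and lack of homogeneity}

For closed and long knots there are finitely many sites, so condition 3 is a finite linear system. In the annulus, one can bound the cuts that are needed.

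\begin{proposition}\label{prop:finite}
Let $G$ be a finite combination of decorated Gauss diagrams of degree $\leq n$. In each of its diagrams, collapse the arrows and consider the cycles with coefficients in $\{0,\pm1\}$. Let $M$ bound the absolute values of their homology classes. Then Theorem~\ref{thm:main} remains true if one uses only cuts with at most $\max(2,(n+1)M)$ points.
\end{proposition}

Recall that an \textit{arrow polynomial} weights each subdiagram by the product of its writhes, times a number that depends only on its unsigned arrows. The homogeneous parts of a virtual arrow diagram formula are again invariants \cite[Theorem 2.5]{M}, and the kernel in Polyak's conjecture is also stable under taking homogeneous parts. The intersection relations are not homogeneous, and this cannot be avoided.

\begin{proposition}\label{prop:inhomogeneous}
For knots in $\SS^3$ there are homogeneous arrow polynomials $A_6$ and $A_8$, of degrees $6$ and $8$, such that $A_6-A_8$ defines an invariant (namely $0$) while $A_6$ does not. Hence no homogeneous system of equations describes the arrow diagram formulas of real knots.
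\end{proposition}

\section{Proofs}

Sections~\ref{sec:symbols} to~\ref{sec:vanishing} deal with Theorem~\ref{thm:identities} for flat diagrams. It holds for $n=0$ because every graph has a drawing. \textit{We fix $n\geq1$ and assume it in all degrees $<n$, for all graphs.} We first pass to a dual statement and reduce it to a wedge of circles. We then reduce it to sorted diagrams, normalize these, and show that nothing remains.

\subsection{Leading terms}\label{sec:symbols}

Let $\cR_m(\Gamma)\subset\cF_m(\Gamma)$ consist of the degree $m$ parts of the elements $I(X)$, where $X$ is a combination of real diagrams such that $I(X)$ has no term of degree $<m$. In other words, $\cR_m$ is the intersection of $\cF_m$ with the span of the $I(D)$, $D$ real, truncated above degree $m$. So its orthogonal complement in $\cF_m$ consists of the degree $m$ parts of the identities of degree $\leq m$.

Let $\cB_m(\Gamma)$ be the orthogonal complement of the degree $m$ parts of $\cJ_m(\Gamma)$. These parts are spanned by the elements
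$$\lambda(U,z,z')=\sum_q(z\wedge z')(q)\;U\cup q,\qquad \deg U=m-1,$$
where $q$ runs over the one-chord diagrams on $\Gamma_U$. Note that $\cB_m$ does not depend on the cyclic orders. We have $\cR_m\subset\cB_m$, with equality for $m<n$. By the induction hypothesis, \textit{the theorem in degree $n$ for $\Gamma$ is equivalent to $\cR_n(\Gamma)=\cB_n(\Gamma)$.}

\begin{lemma}\label{lem:stable}
The spaces $\cB$ are preserved by the maps $x\mapsto x_U$. They are also preserved by deleting one chord in all possible ways, with a weight that depends only on the edges containing its tail and its head.
\end{lemma}

\begin{proof}
Look at the adjoints. The first takes $\lambda(U',z,z')$ to $\lambda(U\cup U',z,z')$. The second takes it to a weighted sum of the $\lambda(U'\cup q',z,z')$.
\end{proof}

Call an element of $\cF_m$ \textit{odd} if its coefficients change sign whenever one chord is reversed. The orthogonal projection onto the odd elements replaces each chord $c$ by $(c-\bar c)/2$. Let $R_m\subset\cR_m$ and $B_m\subset\cB_m$ be the subspaces of odd elements. \textit{When we write odd elements, each chord $c$ stands for $c-\bar c$.}

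Consider two short oriented strands, with two chords from the first to the second. Define the odd element
$$\xi=(\text{chords in the same order on both strands})-(\text{chords in opposite orders}).$$
This is the XII relation of \cite{BHLR}. It can be inserted in place of an oriented chord $c$.

\begin{lemma}\label{lem:local}
Let $m\leq n$.
\begin{enumerate}
\item[(a)] If $x\in\cB_m$ has odd part $x'$, then $x-x'\in\cR_m$.
\item[(b)] If $y\in B_{m-2}(\Gamma_c)$, then $\xi\cdot y\in R_m(\Gamma)$.
\item[(c)] Adding a chord whose ends are next to a bivalent vertex, one on each side, maps $B_{m-1}$ to $R_m$.
\item[(d)] Let $\Gamma'$ be obtained by gluing a univalent vertex of $\Gamma$ to an interior point of an edge. Replacing the gluing by a chord maps $B_{m-1}(\Gamma')$ to $R_m(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that inserting a combination $\tau$ of planar tangles at a vertex turns drawings of a graph $\Gamma'$ into drawings of $\Gamma$. Suppose that the lowest part $\eta$ of $I(\tau)$ has degree $r\geq1$. Since $\cB_{m-r}(\Gamma')=\cR_{m-r}(\Gamma')$, equation \eqref{eq:product} gives
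$$\eta\cdot\cB_{m-r}(\Gamma')\subset\cR_m(\Gamma).$$

Let $\tau_0$ be the crossing $c$. Let $\tau_1$ and $\tau_2$ be obtained from it by a Reidemeister II move in a corner where the two strands are parallel, respectively antiparallel.

(a) Let $\rho$ be the self-adjoint operator that reverses one chord in all possible ways. The odd elements form the kernel of $m+\rho$. The operator $\rho$ preserves the span of the $\lambda(U,z,z')$, hence also $\cB_m$. So $x-x'=(m+\rho)y$ for some $y\in\cB_m$. Now $(m+\rho)y=\sum_c(c+\bar c)\cdot y_c$, and $c+\bar c$ is the lowest part of $I(\tau_1-\tau_0)$.

(b) The element $I(\tau_1-\tau_2)$ starts in degree $2$. The terms of degree $2$ that use the original crossing come with a factor $c+\bar c$, so their odd part is $0$. The two remaining terms have odd part $-\xi/4$. By (a), the odd part of an element of $\cR_m$ lies in $R_m$.

For (c), take for $\tau$ a small curl through the vertex minus a straight arc. For (d), take a free end that crosses the edge minus a free end that stops short of it. In both cases the two orientations of the chord can be obtained.
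\end{proof}

A \textit{morphism} $\varphi:\Gamma'\to\Gamma$ sends vertices to vertices and edges to edge paths, with no condition on the cyclic orders. For an odd element $x$ on $\Gamma$, define $\varphi^*x$ by lifting the endpoints of the chords in all possible ways, with a factor $-1$ for each endpoint lifted to a backward passage through its edge. Clearly $(\varphi\psi)^*=\psi^*\varphi^*$. Inserting a backtrack in a path does not change $\varphi^*$: among the endpoints lifted to the backtrack, the one closest to the turning point can lie on either passage, and these two choices cancel.

\begin{lemma}\label{lem:cable}
The map $\varphi^*$ preserves the spaces $R_m$ and $B_m$.
\end{lemma}

\begin{proof}
Fix a generic immersion of $\Gamma'$ in the ribbon surface of $\Gamma$ that follows $\varphi$, respects the cyclic orders of $\Gamma'$, and has parallel strands in the bands. It turns each drawing of $\Gamma$ into a drawing of $\Gamma'$. Each crossing becomes a grid, and fixed crossings appear near the vertices. A term $U$ of $I(X)$ is replaced by the sum of the subdiagrams that meet exactly the grids of $U$. In lowest degree one picks one crossing in each grid, which gives $\varphi^*$. So $R_m$ is preserved.

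To compute $\langle\lambda(U',z,z'),\varphi^*x\rangle$, group the terms according to the diagram $U$ on $\Gamma$ and the lift of $U$ that produce $U'$. Such a lift induces a morphism $\Gamma'_{U'}\to\Gamma_U$. The sum over the lifts of the last chord is then $\pm\langle\lambda(U,\varphi_*z,\varphi_*z'),x\rangle$, which vanishes if $x\in B_m$.
\end{proof}

\begin{lemma}\label{lem:wedge}
It is enough to prove the theorem in degree $n$ for wedges of circles.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(a), the theorem for $\Gamma$ means that $B_n(\Gamma)=R_n(\Gamma)$. Choose a root and a spanning tree. They give morphisms, inverse to each other up to backtracks, between $\Gamma$ and a wedge of circles with one pendant edge for each vertex other than the root. By Lemma~\ref{lem:cable} we may assume that $\Gamma$ is such a graph.

Let $x\in B_n(\Gamma)$ and let $e$ be a pendant edge. Group the diagrams of $x$ that meet $e$ according to the one-chord diagram $c$ formed by the chord closest to the free end. Each group is obtained by adding $c$ to the restriction of $x_c$ to $\Gamma_c$ minus its free end segment. Restriction to a subgraph is a map $\varphi^*$, so the group lies in $R_n$ by Lemmas~\ref{lem:stable}, \ref{lem:cable} and~\ref{lem:local}(d). The rest of $x$ lies in $B_n(\Gamma\setminus e)$. Collapsing $e$ shows that $R_n(\Gamma\setminus e)\subset R_n(\Gamma)$, so we conclude by induction on the number of pendant edges.
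\end{proof}

\subsection{Sorting}

We use finger moves in the manner of Chu's sorting algorithm for flat virtual tangles \cite{Chu}; see also \cite{BDV}. Here they must be modified so as to control the degree.

Let $\beta$ be an edge of a graph $\Gamma$, ending at a bivalent vertex $p$ whose other edge is $\alpha$. Let $\cE$ be a set of edges with $\beta\in\cE$ and $\alpha\notin\cE$. Call a chord \textit{bad} if it joins $\beta$ to an edge of $\cE$.

Suppose that $D$ has bad chords. Let $s$ be the last point of $\beta$ that is an end of a bad chord $c$, and let $t$ be the other end of $c$. Let $q_1,\dots,q_r$ be the chords met along $\beta$ after $s$. Their other ends lie outside $\cE$. Push the strand through $t$ along $\beta$, as a thin finger, until it has passed $p$. This has the following effect on $D$.
\begin{itemize}
\item The chord $c$ is replaced by a chord $c'$ that joins $t$ to a point of $\alpha$ next to $p$.
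\item Each $q_i$ acquires two oppositely oriented \textit{companions} $q_i',q_i''$. They join a neighbourhood of $t$ to the two sides of the other end of $q_i$.
\item Near $t$, the order is $q'_1,\dots,q'_r,c',q''_r,\dots,q''_1$.
\end{itemize}
The sides and orientations depend only on the orientations of $c$ and $q_i$, so the same rule makes sense when $D$ is not real. Finally, replace each $q_i''$ by
\begin{equation}\label{eq:zigzag}
2\,q_i''-(q_i''\,\bar q_i''\,q_i''),
\end{equation}
where the bracket denotes three consecutive chords, obtained from $q_i''$ by a Reidemeister II move between parallel strands. Denote the resulting combination of diagrams by $\theta(D)$.

Each term of $\theta(D)$ has one bad chord fewer than $D$. Let $\Phi(D)$ be the result of applying $\theta$ until none is left. If $D$ is real, then $\Phi(D)$ is a combination of real diagrams.

\begin{lemma}\label{lem:clean}
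Let $f$ have degree $\leq m$. Then $f\circ\Phi-f=\sum_c[c]g_c$, where $c$ runs over the bad one-chord diagrams and $g_c$ has degree $\leq m-1$ on $\Gamma_c$. In particular $f\circ\Phi$ has degree $\leq m$. If $f$ is an identity, so are the $g_c$.
\end{lemma}

\begin{proof}
On $\Gamma_c$, define bad chords and a map $\Phi^c$ by using the part of $\beta$ after $c$, and the edges contained in those of $\cE$. For a diagram $E$ on $\Gamma_c$ without bad chords, put
$$h_c(E)=f(\theta(c\cup E))-f(c\cup E).$$
Extend $h_c$ to all $E$ by ignoring their bad chords. The map $\Phi$ removes the bad chords of $D$ one after the other and creates none. By telescoping, the stated formula therefore holds with $g_c=h_c\circ\Phi^c$. If $f$ is an identity, then $g_c$ vanishes on real diagrams. By induction on $m$, it remains to prove that $\deg h_c\leq m-1$; for $m=0$ this means $h_c=0$.

In $\theta(c\cup E)$, each chord of $E$ gives a \textit{packet}, made of itself and its companions if it has any. The coefficients in \eqref{eq:zigzag} add up to $1$, and deleting a chord of $E$ amounts to deleting its packet. Hence the coefficient of a diagram $U$ in the polynomial $E\mapsto f(\theta(c\cup E))$ is the product of $f$ with the sum of those subdiagrams of $\theta(c\cup U)$ that meet every packet. It vanishes if $\deg U>m$.

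If $\deg U=m$, we must take exactly one chord in each packet, and omit $c'$. The packet of $q_i$ contributes
$$q_i+q_i'+2q_i''-(2q_i''+\bar q_i'')=q_i+q_i'-\bar q_i''.$$
In a term that uses a companion, consider the largest $i$ for which it does. The choices $q_i'$ and $\bar q_i''$ give the same diagram, so they cancel. Only $\langle f,U\rangle$ remains, and this is also the coefficient of $U$ in $E\mapsto f(c\cup E)$.
\end{proof}

Let $\Theta_k$ be a wedge $W$ of $k$ circles at a vertex $o$, with an additional vertex $p_i$ on the $i$-th circle. This circle consists of two edges $\alpha_i,\beta_i$, both oriented from $o$ to $p_i$. A diagram on $\Theta_k$ is \textit{bipartite} if each chord joins some $\alpha_j$ to some $\beta_i$. It is \textit{sorted} if moreover $j\geq i$ for each chord.

\begin{lemma}\label{lem:sorted}
If every combination of sorted diagrams in $B_n(\Theta_k)$ lies in $R_n(\Theta_k)$, then the theorem holds in degree $n$ for $W$.
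\end{lemma}

\begin{proof}
View the diagrams on $W$ as the diagrams on $\Theta_k$ that avoid the $\alpha_i$. Let $\Phi_i$ be the map $\Phi$ for $\beta=\beta_i$ and $\cE=\{\beta_1,\dots,\beta_i\}$, and let $\Psi=\Phi_k\circ\dots\circ\Phi_1$. Start with a diagram on $W$. By induction on $i$, after applying $\Phi_1,\dots,\Phi_i$ each chord joins either $\alpha_j$ to $\beta_l$ with $l\leq j\leq i$, or $\beta_j$ to $\beta_l$ with $\max(j,l)>i$. So $\Psi$ takes diagrams on $W$ to combinations of sorted diagrams.

An identity of degree $\leq n$ on $W$ gives one on $\Theta_k$, say $f$, by ignoring the $p_i$. Its degree $n$ part is orthogonal to $\cR_n$. By the assumption and Lemma~\ref{lem:local}(a), it is orthogonal to the intersection of $\cB_n$ with the span of the sorted diagrams. Hence we can subtract an element of $\cJ_n(\Theta_k)$ from $f$ to get an identity $f'$ with no sorted term of degree $n$.

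By Lemma~\ref{lem:clean}, applied $k$ times, and the induction hypothesis, we have $f'\circ\Psi-f'\in\cJ_n(\Theta_k)$. Let $f''$ be the sum of the sorted terms of $f'$. On $W$, the identity $f'\circ\Psi$ agrees with $f''\circ\Psi$. It therefore has degree $\leq n-1$, and lies in $\cJ_{n-1}(W)$. Since $\cJ_n(\Theta_k)$ restricts into $\cJ_n(W)$, the restriction of $f$ lies in $\cJ_n(W)$.
\end{proof}

\subsection{Normalization}

In this subsection and the next, all elements are odd and bipartite, with chords oriented from the $\alpha$'s to the $\beta$'s. A \textit{point} of a diagram is a marked chord or one of the $p_i$. For a point $a$, let $\alpha(a)$ and $\beta(a)$ be the initial segments of edges of $\Theta_k$ that lead from $o$ to $a$.

For two points $a,b$, let $N(a,b)$ be the operator that deletes, in all possible ways, one unmarked chord from $\alpha(a)$ to $\beta(b)$. These operators commute with each other and with the marking of further chords. They preserve the spaces $B$ by Lemma~\ref{lem:stable}. For $x\in B_m(\Theta_k)$, the intersection relations for the cycles $\alpha(a)-\beta(a)$ and $\alpha(b)-\beta(b)$ give
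\begin{equation}\label{eq:sym}
N(a,b)\,x_U=N(b,a)\,x_U
\end{equation}
for every $U$ and all points $a,b$.

Call $x$ \textit{normal} if $N(a,a)x_U=0$ for every $U$ and every point $a$. Put $N_i=N(p_i,p_i)$. Let $N$ be the operator that marks one chord $c$ in all possible ways and then applies $N(c,c)$. Then $x$ is normal if and only if $Nx=0$ and $N_ix=0$ for all $i$.

\begin{lemma}\label{lem:normal}
Every sorted $x\in B_n(\Theta_k)$ is congruent modulo $R_n$ to a sorted normal element of $B_n$.
\end{lemma}

\begin{proof}
Let $L_i$ add a chord joining $\alpha_i$ to $\beta_i$ next to $p_i$. Then $N_jL_i-L_iN_j=\delta_{ij}$. So the element
$$\sum_{r\geq0}\frac{(-1)^r}{r!}L_i^rN_i^r\,x$$
is killed by $N_i$, and by each $N_j$ that kills $x$. It is sorted, and congruent to $x$ by Lemma~\ref{lem:local}(c). We may thus assume that $N_ix=0$ for all $i$.

Write $q\prec c$ if the chords $q,c$ join the same two edges and $q$ comes first on both. Thus $N$ marks a chord $c$ and deletes a chord $q\prec c$. Consider three more operators, each summed over all chords: $\partial$ deletes a chord, $\mu$ marks a chord, and $\Lambda$ replaces a chord by $\xi$. For the next formulas we let $\Lambda$ act on the marked chord too, the mark passing to either of the two new chords. Then
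$$\partial\Lambda=\Lambda\partial,\qquad \mu\Lambda=\Lambda\mu,\qquad N\Lambda=\Lambda N+\mu .$$
Indeed, when one of the two new chords is deleted, the two terms of $\xi$ cancel. The only exception occurs in $N\Lambda$ when the other new chord is the marked one. In that case only the first term of $\xi$ contributes, and it gives $\mu$.

Let $\xi_r$ be the image of a single chord under $\Lambda^r$. It follows that $N\xi_0=0$ and
\begin{equation}\label{eq:xi}
\partial\xi_r=0,\qquad N\xi_r=r\,\mu\xi_{r-1}\qquad(r\geq1).
\end{equation}

For a diagram $D$, consider the pairs $(Q,\pi)$, where $Q$ is a set of chords of $D$ and $\pi:Q\to D\setminus Q$ satisfies $q\prec\pi(q)$ for all $q$. Let $D(Q,\pi)$ be obtained by deleting $Q$ and replacing each remaining chord $c$ by a \textit{block} $\xi_{r(c)}$, where $r(c)=|\pi^{-1}(c)|$. Put
$$\Omega D=\sum_{(Q,\pi)}(-1)^{|Q|}D(Q,\pi).$$
The operator $\Omega$ preserves the degree and takes sorted elements to sorted elements.

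\textit{The element $\Omega x$ is normal.} By \eqref{eq:xi}, the deletion of a chord by $N_i$ gives $0$ unless its block is $\xi_0$. Hence $N_i\Omega=\Omega N_i$.

In $N\Omega D$, suppose that the marked chord is in the block of $c$. If the deleted chord is in the same block, we get $r(c)$ times the element in which this block is $\mu\xi_{r(c)-1}$. Count it once for each $q\in\pi^{-1}(c)$. If the deleted chord is in the block of another chord $q$, we get $0$ unless $q\prec c$ and $r(q)=0$. In that case $q$ disappears and the block of $c$ becomes $\mu\xi_{r(c)}$. Adding $q$ to $Q$, with $\pi(q)=c$, is a sign-reversing bijection from the terms of the second kind to those of the first. So $N\Omega=0$.

\textit{We have $\Omega x-x\in R_n$.} Group the terms by the subdiagram $U=\pi(Q)\neq\emptyset$ and by the numbers $r(c)\geq1$ for $c\in U$. Up to sign, each group is obtained by inserting the blocks $\xi_{r(c)}$ in
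$$\prod_{c\in U}\frac{N(c,c)^{r(c)}}{r(c)!}\;x_U,$$
which lies in $B((\Theta_k)_U)$. We insert them one at a time. It suffices to show, for $\Gamma=(\Theta_k)_{U'}$ and $r\geq1$, that $y\mapsto\xi_r\cdot y$ maps bipartite elements of $B(\Gamma_c)$ to $R(\Gamma)\subset B(\Gamma)$, provided that the result has degree $\leq n$.

For $r=1$ this is Lemma~\ref{lem:local}(b). It follows that $\Lambda'y=\sum_{c'}\xi\cdot y_{c'}$, which replaces an unmarked chord by $\xi$, maps bipartite elements of $B$ to $R$ in these degrees. For $r\geq2$, use induction and the equality
$$\xi_r\cdot y=\Lambda'(\xi_{r-1}\cdot y)-\xi_{r-1}\cdot\Lambda'y.$$
This finishes the proof.
\end{proof}

\subsection{Vanishing of normal elements}\label{sec:vanishing}

Let $u=u_1\dots u_r$ be a word in the letters $1,\dots,k$. Let $\iota_{i,u}$ delete, in all possible ways, $r$ unmarked chords that end on $\beta_i$ and that come, in their order along $\beta_i$, from $\alpha_{u_1},\dots,\alpha_{u_r}$. These operators commute with each other, with the $N(a,b)$ and with marking. The product $\iota_{i,u}\iota_{i,u'}$ is the sum of the $\iota_{i,u''}$ over the shuffles $u''$ of $u$ and $u'$. Consider the condition
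\begin{equation*}
\iota_{i,u}\,x=0\quad\text{for every nonempty word $u$ in letters $<i$.}\tag{$C_i$}
\end{equation*}
Sorted elements satisfy every $(C_i)$.

\begin{lemma}\label{lem:vanish}
Let $x$ be a normal bipartite element of degree $m\geq1$ on $\Theta_k$. If it satisfies \eqref{eq:sym} and $(C_1),\dots,(C_k)$, then $x=0$.
\end{lemma}

\begin{proof}
We use induction on $m$, and for fixed $m$ on $k$. The case $k=0$ is trivial. We begin with two observations.

(i) \textit{Let $y$ have degree $m-1$ on some $\Theta_l$ and satisfy all the hypotheses, except perhaps $(C_l)$. If $\iota_{l,u}y=0$ for all words $u$ of length $m-1$ in letters $<l$, then $y=0$.} Otherwise take a longest word $u$ in letters $<l$, possibly empty, with $y'=\iota_{l,u}y\neq0$. The degree of $y'$ lies between $1$ and $m-1$. It satisfies $(C_l)$ by the shuffle formula, and inherits the other hypotheses. This contradicts the induction hypothesis.

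(ii) Let $c$ be a one-chord diagram. Let $a_1,\dots,a_l$ be the list of points $p_1,\dots,p_{l-1},c$, where $l\leq k+1$. Define $\varphi_l:\Theta_l\to(\Theta_k)_c$ by $\alpha_i\mapsto\alpha(a_i)$ and $\beta_i\mapsto\beta(a_i)$. \textit{Then $y=\varphi_l^*x_c$ is normal and satisfies \eqref{eq:sym} and $(C_1),\dots,(C_{l-1})$.} Indeed, $\varphi_l$ maps each segment $\alpha(a)$ or $\beta(a)$ bijectively onto the corresponding segment for the image of $a$. So $\varphi_l^*$ intertwines the deletion operators involved. For the same reason, if $c$ joins $\alpha_j$ to $\beta_i$ and $u$ has length $m-1$ and letters $<l$, there is an equality of numbers
\begin{equation}\label{eq:word}
\iota_{l,u}\,y=\iota_{i,uj}\,x.
\end{equation}

$1.$ \textit{Every diagram of $x$ meets $\alpha_k$.} The terms that avoid both $\alpha_k$ and $\beta_k$ form an element on $\Theta_{k-1}$ that satisfies the hypotheses. They vanish by induction on $k$.

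Next, let $c$ join $\alpha_j$ to $\beta_k$ with $j<k$, and take $l=k$. By $(C_k)$, \eqref{eq:word} and (i), we have $\varphi_k^*x_c=0$. The image of $\varphi_k$ is the subgraph obtained by removing $\alpha_k$, $p_k$ and the part of $\beta_k$ after $c$. As a morphism to this subgraph, $\varphi_k$ is invertible up to backtracks. So the restriction of $x_c$ to it is $0$. This restriction lists the terms of $x$ that avoid $\alpha_k$ and whose last chord on $\beta_k$ comes from $\alpha_j$.

$2.$ \textit{We have $\iota_{i,u}x=0$ for every $i$ and every word $u$ of length $m$.} Write $u=k^{r_0}v_1k^{r_1}\dots v_hk^{r_h}$, with letters $v_1,\dots,v_h<k$. Let $U$ run over the diagrams with chords $c_1,\dots,c_h$ that end on $\beta_i$ in this order and come from $\alpha_{v_1},\dots,\alpha_{v_h}$. Put $c_{h+1}=p_i$ and $N(p_k,c_0)=0$. Then
$$\iota_{i,u}\,x=\sum_U\ \prod_{e=0}^h\frac{\big(N(p_k,c_{e+1})-N(p_k,c_e)\big)^{r_e}}{r_e!}\;x_U .$$
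The operators commute, so by \eqref{eq:sym} we can replace each $N(p_k,c_e)$, $e\geq1$, by $N(c_e,p_k)$. If $i=k$, we can also replace $N(p_k,p_k)$ by $0$, since $x$ is normal. After this, no marked or deleted chord meets $\alpha_k$. The sum vanishes by Step~1.

$3.$ Take any $c$ and $l=k+1$. By Step~2, \eqref{eq:word} and (i), we have $\varphi_{k+1}^*x_c=0$. Since $\varphi_{k+1}$ is invertible up to backtracks, $x_c=0$. This holds for all $c$, so $x=0$.
\end{proof}

\subsection{Proofs of the results of Section 3}

\begin{proof}[Proof of Theorem~\ref{thm:identities}]
By Lemmas~\ref{lem:normal} and~\ref{lem:vanish}, every sorted element of $B_n(\Theta_k)$ lies in $R_n$. Lemmas~\ref{lem:sorted} and~\ref{lem:wedge} complete the induction for flat diagrams.

Now let $f$ be an identity of degree $\leq n$ for Gauss diagrams. Write a Gauss diagram as a flat diagram $D$ with writhes $w$, and expand the coefficients of $f$ as multilinear polynomials in the writhes. This gives
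$$f(D,w)=\sum_{U\subset D}f_U(D\setminus U)\prod_{c\in U}w(c),$$
where $f_U$ denotes a flat polynomial of degree $\leq n-\deg U$ on $\Gamma_U$. If $D$ is real, this vanishes for all $w$, so each $f_U(D\setminus U)$ is $0$. Hence $f_U$ is an identity, and lies in $\cJ_{n-\deg U}(\Gamma_U)$. A flat relation $[U']\omega_{z,z'}$ in $f_U$ contributes to $f$ a signed sum of the relations $[U\cup U']\omega_{z,z'}$, over all choices of writhes on $U\cup U'$. Thus $f\in\cJ_n(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:product}, for every Gauss diagram $E$ on $\Gamma_\sigma$,
$$d_\sigma(G)(E)=\langle G,I(\tau^+\cdot E)\rangle-\langle G,I(\tau^-\cdot E)\rangle .$$
If $E$ is real, then $\tau^\pm\cdot E$ are the two sides of a Reidemeister move between real knot diagrams. Conversely, every such move arises from a real $E$, by collapsing the disc in which it takes place. In the annulus, we first use an isotopy so that the section avoids this disc and meets the diagram, in general position.

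So condition 1 says that every $d_\sigma(G)$ is an identity. The element $I(\tau^+)-I(\tau^-)$ has no term of degree $0$, and for type III it has none of degree $1$. Hence $d_\sigma(G)$ has degree $\leq n-1$, and $\leq n-2$ for type III. Theorem~\ref{thm:identities} gives $1\Rightarrow3$. The implications $3\Rightarrow2\Rightarrow1$ are immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vassiliev}]
An invariant given by a formula of degree $\leq n$ has order $\leq n$. By Goussarov's theorem \cite{GPV}, every Vassiliev invariant of order $\leq n$ of long knots has a formula of degree $\leq n$. Theorem~\ref{thm:main} describes the formulas, and Theorem~\ref{thm:identities} describes those that give the zero invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Assume invariance under the real moves whose cut satisfies the bound. A \textit{test} is a real knot diagram of class $K$ in which the contents of some disjoint discs have been replaced by combinations $\tau_1,\tau_2,\dots$ of tangles. The tangles in a given disc connect its boundary points in the same way. We require that:
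\begin{itemize}
\item each diagram occurring in $I(\tau_j)$ is nonempty, and its chords connect all the strands of the disc;
\item $\tau_1$ is a combination of differences of tangles related by a Reidemeister move.
\end{itemize}
The \textit{order} of the test is the sum of the lowest degrees of the $I(\tau_j)$. Its \textit{value} is obtained by applying $\langle G,I(\cdot)\rangle$. Every real move gives a test, so it suffices to prove that all values are $0$. This is clear in order $>n$, and we use downward induction on the order.

Let $H$ be the graph obtained by collapsing the discs. Two diagrams of $H$ in the annulus that give the same class to each cycle are related by isotopies, crossing changes, Reidemeister moves, and passages of a strand across a disc. For each of these steps, the difference is $0$ or a test of greater order, with one more disc or with one more strand in a disc. So we can redraw $H$ without changing the value.

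Suppose that the value is not $0$. Then some diagram of $G$ occurs in the expansion of the test, and its chords connect the strands in each disc. Therefore $H_1(H)$ has rank $\leq n+1$. Moreover each simple cycle of $H$ lifts to a cycle with coefficients in $\{0,\pm1\}$ in that diagram, so its class is at most $M$ in absolute value. Redraw $H$ so that the discs and a spanning tree avoid the section, and each other edge meets it at most $M$ times. If the cut is empty, create two points by an isotopy. The value is now $0$ by assumption, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inhomogeneous}]
Let $S$ be the unoriented chord diagram with cyclic word
$$a\,b\,a\,1\,2\,3\,4\,b\,1\,3\,2\,4,$$
and let $e_i$ be the edge that follows the $i$-th letter. Let $A_6$ be the sum, over the copies of $S$ in a Gauss diagram, of the product of their writhes.

If $A_6$ were an invariant, it would be a Vassiliev invariant of order $6$ whose weight system is nonzero only on $S$. Consider the four-term relation (see \cite{CDM}) in which the second end of $a$ moves around $b$. In its four diagrams, $a$ crosses $0$, $1$, $5$ and $4$ chords, while the other crossings between chords are unchanged. So $S$ occurs exactly once in this relation, a contradiction.

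Collapse the chords of $S$ to get a $4$-valent graph. A \textit{state} is a choice of one of the two smoothings at each vertex. Two circles of a state have intersection number $0$ in the ribbon surface, whatever the orientations of the chords. Each of the following sets of edges is a circle of some state:
\begin{gather*}
\{e_1,e_3,e_8\},\qquad\{e_2,e_7,e_{12}\},\\
\{e_1,e_8,e_4,e_{11},e_7,e_2\},\qquad\{e_1,e_3,e_9,e_5,e_{11},e_7\}.
\end{gather*}
Hence, for $i\leq2<j$, some state has $e_i$ and $e_j$ on different circles. Choose and orient such a pair of circles $z,z'$, and put $\nu_{ij}=z\wedge z'$. Also put $\nu=(e_1+e_2)\wedge(e_3+\dots+e_{12})$.

Fix a copy of $S$ in a real diagram, and let $q,q'$ run over the other chords. The two cycles that define $\nu$ touch at $a$ and cross at $b$, so $\sum_q\nu(q)=\pm1$. We have $\nu(q)=\pm1$ if $q$ joins edges $e_i,e_j$ with $i\leq2<j$, and $\nu(q)=0$ otherwise. In the first case put $\nu_q=\nu_{ij}$, so that $\nu_q(q)=\pm1$ and $\sum_{q'}\nu_q(q')=0$. In the second case put $\nu_q=0$. In both cases $\nu(q)^2=-\sum_{q'\neq q}\nu_q(q)\nu_q(q')$. Therefore
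$$1=\Big(\sum_q\nu(q)\Big)^2=\sum_{q\neq q'}\big(\nu(q)\nu(q')-\nu_q(q)\nu_q(q')\big).$$

Multiply by the product of the writhes of the copy of $S$, and sum over all copies. The left side becomes $A_6$. Each factor on the right is odd in the flat orientation of its chord, so it is the writhe times a function of the unsigned arrow. Hence the right side becomes a homogeneous arrow polynomial $A_8$ of degree $8$, equal to $A_6$ on all real diagrams.
\end{proof}

\end{document}
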